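\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname*{avg}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Absence of squirt singularities for rough interfaces\\ in the multi-phase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three stably ordered fluids in a porous medium and ask whether the middle one can be expelled from a region in finite time. Earlier results exclude this squirt singularity by controlling $C^{1,\gamma}$ norms of the interfaces. In two and three dimensions we show that a local bound in $H^s$, for any $s>1$ and along a single sequence of times, is enough. We also weaken the known logarithmic condition on the $C^{1,\gamma}$ norms. In two dimensions a bound on the slope is enough, and the slope may even blow up at a small power rate.
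\end{abstract}

\section{Introduction}

We consider three immiscible fluids of equal viscosity, without surface tension, in a porous medium that fills $\R^n$. Here $n=d+1$, $d\in\{1,2\}$, and points are written $X=(x,z)\in\R^d\times\R$. The density, velocity and pressure satisfy
\begin{equation}\label{ipm}
\rho_t+u\cdot\grad\rho=0,\qquad \grad\cdot u=0,\qquad u=-\grad p-(0,\rho).
\end{equation}
Two graphs separate the fluids:
$$
\rho=\begin{cases}\rho^{(1)}&\text{in }\{z>f(x,t)\},\\ \rho^{(2)}&\text{in }\{f(x,t)>z>g(x,t)\},\\ \rho^{(3)}&\text{in }\{g(x,t)>z\},\end{cases}
\qquad \rho^{(1)}<\rho^{(2)}<\rho^{(3)}.
$$
We write $h=f-g$ for the thickness of the middle layer. Throughout, a solution on $[0,T)$, $T<\infty$, satisfies
$$f-C_\infty,\ g\in C([0,T);H^4(\R^d))\cap C^1([0,T);H^3(\R^d))$$
for some constant $C_\infty>0$, and $\inf_xh(x,t)>0$ for each $t<T$. Local existence is proved in \cite{CG} for $d=2$ and in \cite{BM} for $d=1$. The solution has a \emph{squirt singularity in a ball $D\subset\R^d$ at time $T$} if
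\begin{equation}\label{squirt}
\liminf_{t\to T}\int_Dh(x,t)\,dx=0.
\end{equation}
Since $h$ stays bounded (see Section 2), this includes the case in which $h\to0$ pointwise in $D$.

A squirt is impossible when $\int_0^T\|u\|_{L^\infty}dt<\infty$ \cite{CF,CFL}. C\'ordoba and Gancedo \cite{CG} used the cancellation of even kernels on hemispheres, due to Bertozzi and Constantin \cite{BC}, to bound $\|u\|_{L^\infty}$ by the logarithm of the $C^{1,\gamma}$ norms of $f$ and $g$ and of some lower order norms. Thus no squirt forms while this logarithm is integrable in time. In the plane, Bierler and Matioc \cite{BM} excluded squirts for solutions bounded in $H^s(\R)$ with $s>3/2$, and Gancedo and Strain \cite{GS} excluded even contact at one point when the second derivatives stay bounded. Other work on the system treats different viscosities \cite{BM2}, thin analytic layers \cite{CZ} and small data \cite{Wa}.

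The hypotheses that exclude collapse in \cite{CG,BM,GS} all involve norms above the scale invariant spaces $\dot W^{1,\infty}$ and $\dot H^{1+d/2}$. Our aim is to reach these spaces and go below them. We prove that a squirt in $D$ at time $T$ forces each of the following statements, in every ball $B\subset D$.
\begin{itemize}
\item[(A)] There is no sequence $t_k\to T$ along which $(f,g)$ converges in $W^{1,p}(B)$ for some $p>d$. In particular,
$$\lim_{t\to T}\big(\|f(t)\|_{H^s(B)}+\|g(t)\|_{H^s(B)}\big)=\infty\qquad\text{for every }s>1.$$
\item[(B)] For all $0<\gamma<1$ and $0\le\beta<1$,
$$\int_0^T(T-t)^\beta\log\big(2+\|\grad f\|_{C^\gamma(B)}+\|\grad g\|_{C^\gamma(B)}\big)dt=\infty.$$
\item[(C)] If $d=1$, then for an absolute constant $\kappa>0$,
$$\limsup_{t\to T}\,(T-t)^\kappa\big(\|f_x\|_{L^\infty(B)}+\|g_x\|_{L^\infty(B)}\big)=\infty.$$
\end{itemize}
The criterion of \cite{CG} is a global version of the case $\beta=0$ of (B). Statement (C) does not follow from known regularity theory. Even for one interface in the plane, continuation is known when the slope is uniformly continuous \cite{CGSV} or of moderate size \cite{Ca}, and it is open for a slope that is merely bounded (see the discussion in \cite{Wa}).

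Under our hypotheses the velocity need not be bounded, so the earlier argument does not apply. For (A) we use improvement of flatness, in the spirit of De Giorgi and Savin \cite{Sa}, down to the scale at which the layer becomes visible. For (B) and (C) we follow the pressure along a trajectory. In the plane the resulting identity contains a quadratic form that is almost nonpositive where the interfaces are flat. A fast trajectory traces out the interfaces, so the scales at which they are not flat can be counted as in Jones's travelling salesman theorem \cite{Jo}.

We do not prove that squirts are impossible with no hypothesis at all, and we do not prove (C) for $d=2$. Our results do not exclude contact at a single point.

Section 2 contains the equations for the interfaces and the layer. Statements (A), (B) and (C) are proved in Sections 3, 4 and 5.

\section{The evolution of the interfaces and of the layer}

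We add a constant to $\rho$ and rescale time so that $\rho^{(1)}=-\frac12$ and $\rho^{(3)}=\frac12$. Put
$$f_1=f,\quad f_2=g,\quad a_1=a=\rho^{(2)}-\rho^{(1)},\quad a_2=b=\rho^{(3)}-\rho^{(2)},$$
so that $a+b=1$. Constants may depend on $a$ and $b$. We write $V^x$ and $V^z$ for the horizontal and vertical parts of a vector, $\la x\ra=(1+|x|^2)^{1/2}$, and $\av_E$ for the mean over $E$. Let
$$X_i=(x,f_i(x)),\quad Y_j=(y,f_j(y)),\quad N_i=(-\grad f_i(x),1),\quad c_n=1/|\mathbb S^d|.$$

Since $\Delta p=\sum_ja_j\delta(z-f_j)$, the field $v=-\grad p$ is
\begin{equation}\label{v}
v(X)=c_n\sum_ja_j\,PV\!\!\int\frac{Y_j-X}{|Y_j-X|^n}\,dy,
\end{equation}
and $u^x=v^x$. The contour equations \cite{CG,BM} are
$$\partial_tf_i=c_n\sum_ja_j\,PV\!\!\int\frac{(\grad f_i(x)-\grad f_j(y))\cdot(x-y)}{|Y_j-X_i|^n}\,dy.$$
The double layer potential of the constant $1$ equals $\frac12$ above a graph, $0$ on it and $-\frac12$ below it. Subtracting it gives
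\begin{equation}\label{contour}
\partial_tf_i=e_i+c_n\sum_ja_j\,PV\!\!\int\frac{(Y_j-X_i)\cdot N_i}{|Y_j-X_i|^n}\,dy,\qquad e_1=\frac b2,\quad e_2=-\frac a2 .
\end{equation}
Hence $f_t\le b/2$ at a maximum of $f$, and $g_t\ge-a/2$ at a minimum of $g$. So there is $M$ such that $|f|,|g|\le M$ on $\R^d\times[0,T)$. Incompressibility gives
\begin{equation}\label{mass}
h_t+\grad\cdot J=0,\qquad J(x,t)=\int_g^fv^x(x,z,t)\,dz.
\end{equation}

Fix a smooth function $0\le\psi\le1$ with $\psi=1$ on $[0,1]$, $\psi=0$ on $[2,\infty)$ and $|\psi'|\le C\psi^{1/2}$. Define $v_r$ by inserting the factor $1-\psi(|x-y|/r)$ in \eqref{v}. Taking absolute values of the kernels, we find for any two graphs
\begin{equation}\label{basic}
\int_\R|v^x-v_r^x|\,dz\le Cr,\qquad |\grad v_r|\le \frac Cr,\qquad |v_1(X)-v_1(0)|\le C\log(2+|X|).
\end{equation}
Subtracting the odd kernel $(y-x)/|y-x|^n$ for $|x-y|>1$, we also get
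\begin{equation}\label{log}
|v_r(X)|\le C_M\log(e/r)\qquad\text{for }|z|\le M+1,\ r\le1.
\end{equation}

\begin{lemma}\label{small}
If \eqref{squirt} holds, then $\int_{\frac12D}h(x,t)\,dx\le Ce^{-c/(T-t)}$ for $t$ close to $T$.
\end{lemma}

Proof: Let $D=B_R(0)$. By \eqref{basic} and \eqref{log}, $|J|\le A_rh+Cr$ with $A_r=C_M\log(e/r)$. Choose $r$ so that $A_r(T-t)=R/4$. For $t\le t'<T$ set
$$\varphi(x,t')=\min\big\{1,\tfrac4R\big(\tfrac34R+A_r(t'-t)-|x|\big)_+\big\}.$$
Then \eqref{mass} gives $\frac d{dt'}\int\varphi h\,dx\ge-Cr$. Integrating and using \eqref{squirt}, we obtain $\int_{\frac12D}h(x,t)\,dx\le Cr$. \qed

\section{Absence of squirts near a flat point}

This section is devoted to the following criterion. It involves no derivative of $f$ or $g$.

\begin{thm}\label{flat}
For each $L$ there is $\varepsilon=\varepsilon(L,a)>0$ with the following property. Suppose that there are $x_0\in D$, times $t_k=T-\tau_k\uparrow T$ and affine functions $\ell_k$ with $|\grad\ell_k|\le L$ such that
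\begin{equation}\label{hyp}
|f_i(x,t_k)-\ell_k(x)|\le\varepsilon\tau_k\Big\la\frac{x-x_0}{\tau_k}\Big\ra^{5/4},\qquad x\in\R^d,\ i=1,2.
\end{equation}
Then there is no squirt in $D$ at time $T$.
\end{thm}

\begin{cor}\label{sob}
If $(f,g)(t_k)$ converges in $W^{1,p}(B)$ for some ball $B\subset D$, some $p>d$ and some sequence $t_k\uparrow T$, then there is no squirt in $D$ at time $T$.
\end{cor}

The embedding $H^s(B)\subset W^{1,p}(B)$ is compact for $s>1$ and a suitable $p>d$, so the corollary gives (A).

\medskip
Proof of the corollary: Suppose there is a squirt. By Lemma \ref{small}, after halving $B$, both sequences have the same limit $F$, and $h(t_k)/\tau_k\to0$ in $L^1(B)$. Pass to a subsequence. For almost every $x_0\in B$ we then have $h(x_0,t_k)/\tau_k\to0$, and the maximal functions of $1_B|\grad f_i(t_k)-\grad F|^p$ tend to $0$ at $x_0$. Choose such an $x_0$ that is also an $L^p$ Lebesgue point of $\grad F$. Take $L=|\grad F(x_0)|$ and
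$$\ell_k=f(x_0,t_k)+\grad F(x_0)\cdot(x-x_0).$$
By Morrey's inequality there is $R>0$ such that $|f_i-\ell_k|\le\frac\varepsilon2(\tau_k+|x-x_0|)$ for $|x-x_0|\le R$ and large $k$. Outside this ball $|f_i-\ell_k|\le C|x-x_0|$. So \eqref{hyp} holds for large $k$, a contradiction. \qed

\subsection{Improvement of flatness}

Constants now depend on $L$ but not on $M$. Let $\zeta(x)=\la x\ra^{-d-3}$ and $\eta=\min(a,b)/50$. At a given time, we call the solution \emph{$\ep$-flat at $(\bar x,r)$ with respect to an affine function $\ell$} if
$$
|f_i-\ell|\le\eta r\Big\la\frac{x-\bar x}r\Big\ra^{5/4},\qquad \sum_ia_i\int|f_i-\ell|^2\zeta\Big(\frac{x-\bar x}r\Big)dx\le\ep^2r^{d+2}.
$$
The associated \emph{frame} has as origin the solution of $\dot O=v_r(O,t)$ that starts at $(\bar x,\ell(\bar x))$. In this frame $J$ is replaced by $J-\dot O^xh$, and the right side of \eqref{contour} acquires the term $-\dot O\cdot N_i$. The system is invariant under the dilations $(X,t)\mapsto\lambda(X,t)$.

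\begin{lemma}\label{step}
There are $\theta\in(0,\frac18)$, $\ep_*>0$ and $C$ with the following property. Let $\ep\le\ep_*$, $\frac34\le t_0\le1$ and $|m|\le L+1$. Suppose that a solution on $[0,t_0]$ is $\ep$-flat at $(0,1)$ with respect to $m\cdot x$ at time $0$. Work in the associated frame, put $w_i=f_i-m\cdot x$, and assume
$$\int_0^{t_0}\!\!\int\zeta h\,dx\,dt\le\ep^2.$$
Then:
\begin{itemize}
\item[(i)] On $[0,t_0]$ we have $|w_i|\le C\la x\ra^{5/4}$ and $\int\zeta w_i^2\,dx\le C\ep^2$.
\item[(ii)] If $\theta\le r\le1$ and $|x|\le2$, then $|v_r(X)-\dot O|\le C(\ep+|z-m\cdot x|)$.
\item[(iii)] For each $|\bar x|\le1$ there are $r\in[\theta,2\theta]$ and an affine function $\ell$ with $|\grad\ell-m|+|\ell(\bar x)-m\cdot\bar x|\le C\ep$ such that, at time $t_0-r$, the solution is $\ep/2$-flat at $(\bar x,r)$ with respect to $\ell$.
\end{itemize}
\end{lemma}

Proof: Let $\mathcal N_i^r$ be the right side of \eqref{contour} with $\psi(|x-y|/r)$ inserted in the integral. For any $r>0$,
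\begin{equation}\label{weq}
\partial_tw_i=\mathcal N_i^r+(v_r(X_i)-\dot O)\cdot N_i,\qquad \dot O=v_1(0).
\end{equation}
If a $C^2$ function $\phi\ge w_1$ touches $w_1$ at $x$, then also $\phi\ge w_2$, and therefore
\begin{equation}\label{touch}
\mathcal N_1^r(x)\le\frac b2+Cr\|\grad^2\phi\|_{L^\infty(B_{2r}(x))}.
\end{equation}
Lower bounds follow from upper bounds by the symmetry $(f,g,a,b)\mapsto(-g,-f,b,a)$.

\medskip
\emph{Step 1: a rough barrier.} Let $\phi=\lambda(t)\la x\ra^{5/4}$, where $\lambda(0)=1$ and $\dot\lambda=C_1\lambda\log(2+\lambda)$. The function $w_1$ grows at most linearly, so a first contact with $\phi$ would occur at a finite point. There \eqref{weq}, \eqref{touch} and \eqref{basic} give
$$\partial_tw_1\le C\lambda+C\lambda\la x\ra^{1/4}\log(2+\lambda\la x\ra)<\phi_t$$
if $C_1$ is large. This proves the first bound in (i).

\medskip
\emph{Step 2: the energy.} We derive a weighted and tilted version of the $L^2$ identity of \cite{CCGS}. Put $\mathcal E^2=\sum_ia_i\int\zeta w_i^2$. Use polar coordinates $x=y+s\omega$ and define
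$$
S=\frac{w_i(x)-w_j(y)}s,\qquad k_\omega(\lambda)=\big(1+(m\cdot\omega+\lambda)^2\big)^{-n/2},$$
$$F=\int_0^Sk_\omega(\lambda)\,d\lambda,\qquad H=\int_0^S\lambda k_\omega(\lambda)\,d\lambda .
$$
Then $F^2\le CH$ and $c\min(S^2,1)\le H\le S^2$. For fixed $y$, a direct computation gives
$$\frac{(Y_j-X_i)\cdot N_i}{|Y_j-X_i|^n}\,dx=\partial_sF\,ds\,d\omega.$$
As $s\to0$, the quantity $c_n\int F\,d\omega$ tends to $0$ if $i=j$, by oddness in $\omega$. It tends to $\frac12$ if $(i,j)=(1,2)$, and to $-\frac12$ if $(i,j)=(2,1)$. When we integrate by parts in $s$, these boundary values cancel $e_i$. Thus, for a test function $\varphi$,
\begin{equation}\label{weak}
\int\varphi\,\mathcal N_i^1\,dx=-c_n\sum_ja_j\iiint\partial_s\big(\varphi(x)\psi(s)\big)F\,ds\,d\omega\,dy .
\end{equation}
Next use the identity $w_i(x)\partial_sF=w_j(y)\partial_sF+s\,\partial_sH$. With
$$\mathcal D=\sum_{i,j}a_ia_j\iiint\zeta(x)\psi(s)H\,ds\,d\omega\,dy,$$
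the same integration by parts yields
\begin{align*}
\sum_ia_i\int\zeta w_i\mathcal N_i^1
&=ab\int\zeta h-c_n\mathcal D-c_n\sum_{i,j}a_ia_j\iiint\partial_s(\zeta\psi)\big(w_j(y)F+sH\big)\\
&\le ab\int\zeta h-\frac{c_n}2\mathcal D+C\mathcal E^2 .
\end{align*}
The inequality holds because the last integrand is at most $C\zeta(\psi H)^{1/2}(|w_i(x)|+|w_j(y)|)$.

For the other term in \eqref{weq}, write $N_i=N_0-(\grad w_i,0)$ with $N_0=(-m,1)$. With $\chi=1-\psi(|\cdot|)$ we have
\begin{equation}\label{far}
(v_1(X_i)-\dot O)\cdot N_0=c_n\sum_ja_j\int\Big[\frac{\chi(x-y)(w_j(y)-w_i(x))}{|Y_j-X_i|^n}-\frac{\chi(y)w_j(y)}{|Y_j|^n}\Big]dy .
\end{equation}
The coefficient of $w_j(y)$ is bounded by
$$C\la x-y\ra^{-n}1_{|y|\le2|x|}+C(\la x\ra+|w_i(x)|)\la y\ra^{-n-1}.$$
Moreover $\int|w_j|\la y\ra^{-n-1}dy\le C\mathcal E$, and $\zeta(x)\le C\zeta(y)$ for $|y|\le2|x|$. So \eqref{far} has norm at most $C(\mathcal E+\mathcal E^2)$ in $L^2(\zeta)$.

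The remaining term is $-B(x,w_i)\cdot\grad w_i$, where $B(x,\lambda)=v_1^x(x,m\cdot x+\lambda)-\dot O^x$. By \eqref{basic} and Step 1, $|\grad_xB|\le C$ and $|B|\le C\la x\ra$ for $|\lambda|\le|w_i(x)|$. Hence
$$-\int\zeta w_iB(x,w_i)\cdot\grad w_i\,dx=\int\!\!\int_0^{w_i}\lambda\,\grad_x\cdot(\zeta B)\,d\lambda\,dx\le C\mathcal E^2.$$
Gronwall's inequality now gives, for small $\ep$,
\begin{equation}\label{energy}
\sup_{[0,t_0]}\mathcal E^2+\int_0^{t_0}\mathcal D\,dt\le C\ep^2 .
\end{equation}
This completes (i).

Let $v_r^*$ be the field that corresponds to $w_1=w_2=0$. It vanishes on the plane $z=m\cdot x$ and is invariant under translations along that plane. Differentiating the kernels in the vertical coordinate of $Y_j$, we find for $|X|\le R$
\begin{equation}\label{compare}
|v_r-\dot O-v_r^*|+|\grad(v_r-v_r^*)|\le C_{r,R}\sum_j\int|w_j|\la y\ra^{-n-1}dy\le C_{r,R}\,\ep .
\end{equation}
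Together with \eqref{basic}, this gives (ii).

\medskip
\emph{Step 3: spikes retract.} We claim that
\begin{equation}\label{unif}
\sup_{B_2\times[\frac12,t_0]}|w_i|\to0\quad\text{as }\ep\to0 .
\end{equation}
Given $\sigma>0$, let
$$\phi=\sigma+\frac a4\Big(\frac12-t\Big)_++A(|x|-3+t)_+^3.$$
By Step 1 we may fix $A$ so that $\phi>w_1$ for $|x|\ge4$. At time $0$ and for $|x|\le4$ we have $w_1\le\eta\la4\ra^{5/4}<a/8<\phi$. At a first contact, $X_1$ is at height at least $\sigma$ above the plane. At such points $v_r^*\to-N_0/(2|N_0|^2)$ uniformly as $r\to0$. Take first $r$ and then $\ep$ small. Then \eqref{weq}, \eqref{touch} and \eqref{compare} give
$$\partial_tw_1\le\frac b2-\frac12+\frac14|\grad\phi|+\frac a8<-\frac a4+|\grad\phi|.$$
The last expression is at most the left time derivative of $\phi$, so there is no contact. This proves \eqref{unif}.

\medskip
\emph{Step 4: compactness.} The constants in this step do not depend on $\theta$. Suppose that (iii) fails along a sequence with $\ep\to0$. We may assume that $m$, $t_0$ and $\bar x$ converge, that $w_i\to0$ almost everywhere, and that $w_i/\ep$ converges weak-$*$ in $L^\infty_tL^2(\zeta)$. The two limits are the same function $W$, because $\iint\zeta h/\ep\le\ep$.

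We divide \eqref{weq}, with $r=1$, by $\ep$ and pass to the limit term by term.
\begin{itemize}
\item In \eqref{weak}, the region $s<\delta$ contributes $O(\delta^{1/2}\mathcal D^{1/2})$. In the region $s>\delta$ we have $F=k_\omega(0)S+O(S^2)$, and the error is $O_\delta(\ep^2)$.
\item In \eqref{far} the kernels converge by dominated convergence.
\item By \eqref{compare}, locally $|B|\le C(\ep+|\lambda|)$ and $|\grad_xB|\le C\ep$. So
$$B\cdot\grad w_i=\grad\cdot\int_0^{w_i}B\,d\lambda-\int_0^{w_i}\grad_x\cdot B\,d\lambda$$
is $O(\ep^2)$ as a distribution in $x$.
\end{itemize}
The last term of \eqref{far} converges to a term that depends only on $t$, up to the common subtraction that makes the integral converge. We may let $\delta\to0$ after mollifying $W$. Differentiating in $x$, we obtain
$$\partial_t\grad W=\mathcal L\grad W,\qquad \mathcal L\varphi(x)=c_n\,PV\!\!\int\frac{\varphi(x+y)-\varphi(x)}{(|y|^2+(m\cdot y)^2)^{n/2}}\,dy.$$
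After a linear change of variables, $\mathcal L$ is a positive multiple of $-(-\Delta)^{1/2}$. The derivatives of its Poisson kernel $P_t$ belong to $L^2(1/\zeta)$. Testing against them, we get $\grad W(t)=\grad P_{t-t_1}*W(t_1)$ for almost every $t_1<t$. Therefore
$$|W|+|\grad W|+|\grad^2W|\le C\quad\text{on }B_2\times[\tfrac12,t_0].$$

The convergence is strong in $L^2(B_{3/2}\times(\frac12,t_0))$. To see this, let $\phi_\delta$ be a mollifier supported in $\delta<|y|<2\delta$. For fixed small $\delta$, \eqref{unif} gives $|S|\le1$ for $s\in(\delta,2\delta)$. Then \eqref{energy} gives $\|w_i-\phi_\delta*w_i\|^2\le C\delta\ep^2$ in this space. The estimates in the list above show that $\phi_\delta*w_i/\ep$ is bounded in $H^1_tL^2_x$, so this family is compact.

Along a further subsequence, choose a time $t_0-r$ with $\theta<r<2\theta$ at which the convergence is strong in $L^2(B_{3/2})$. Let $\ell-m\cdot x$ be $\ep$ times the first order Taylor polynomial of $W$ at $\bar x$ at that time. Split the integral in the definition of flatness at $|x-\bar x|=\frac12$. In the inner part we use Taylor's formula. In the outer part we use $r^{-d-2}\zeta((x-\bar x)/r)\le Cr\zeta(x)$. We get
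$$r^{-d-2}\sum_ia_i\int|f_i-\ell|^2\zeta\Big(\frac{x-\bar x}r\Big)dx\le(C\theta+o(1))\ep^2 .$$
The pointwise condition in the definition of flatness holds on $B_2$ by \eqref{unif}. It holds outside $B_2$ by Step 1, provided $\eta\theta^{-1/4}$ is large. For small $\theta$ this contradicts the failure of (iii). \qed

\subsection{Bound for the flux}

Assume now both \eqref{hyp} and \eqref{squirt}. We may suppose that $D$ is centered at $x_0$. For a large $k$, rescale so that $[t_k,T)$ becomes $[0,1)$ and $(x_0,\ell_k(x_0))$ becomes the origin. If $\varepsilon\le\eta$, the solution is $C\varepsilon$-flat at $(0,1)$ at time $0$. We work in the associated frame, with origin $O_0$.

In the original variables, \eqref{log} shows that $O_0$ moves by $O(\tau_k\log(1/\tau_k))$. Lemma \ref{small} and the bound $h\le2M$ therefore give
\begin{equation}\label{deltastar}
\delta_*:=\int_0^1\!\!\int\zeta h\,dx\,dt\le C\tau_k^{-d-1}e^{-c/\tau_k}+C\tau_k^2\to0,\qquad \lim_{t\to1}\int_{B_1}h\,dx=0 .
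\end{equation}
Let $P=(\bar x,t_0)$ with $|\bar x|\le\frac12$ and $\frac34\le t_0<1$. For dyadic $R\le\frac14$ put
$$\mathcal Q_R(P)=B_R(\bar x)\times(t_0-R,t_0),\qquad \Theta_R(P)=R^{-d-2}\iint_{\mathcal Q_R(P)}h .$$

\begin{lemma}\label{flux}
There is $\mu>0$ such that the following holds if $\varepsilon$ is small. Suppose that $\delta_*\le\mu$, that $\sigma>0$, and that $\Theta_R(P)\le\mu\big(R+(\sigma/R)^{1/2}\big)$ for all dyadic $R\in(\sigma,\frac14]$. Then $|J-\dot O_0^xh|(P)\le C\sigma$.
\end{lemma}

Proof: We apply Lemma \ref{step} repeatedly, starting from $r_0=1$ and $\ep_0=C\varepsilon+\mu^{1/2}$. In part (iii) we always take the point that corresponds to $P$. This produces scales $r_l$ with $r_{l+1}/r_l\in[\theta,2\theta]$. For $l\ge1$ it also produces affine functions and frames $O_l$ on $[t_0-r_l,t_0]$. We continue as long as $r_l>\sigma$.

Let $\delta_l$ be the integral of $\zeta h$ after rescaling to step $l$. We take $\ep_l=\ep_{l-1}/2+\delta_l^{1/2}$, so that the hypotheses of the lemma hold at step $l$ whenever $\ep_l\le\ep_*$.

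Part (ii) and Gronwall's inequality give $|\dot O_{l}-\dot O_{l-1}|\le C\ep_{l-1}$. Suppose inductively that $\sum_{j<l}\ep_j$ is small. Then the slopes are at most $L+1$, and $|\dot O_l-\dot O_0|\le1$. At time $t_0$ the point $O_l^x$ is within $C\ep_{l-1}r_{l-1}\le r_l$ of $\bar x$, so on its whole time interval it is within $2r_l$ of $\bar x$. Decomposing the weight into dyadic annuli, we find
$$\delta_l\le C\sum_{r_l\le R\le1/4}\frac{r_l}R\,\Theta_R(P)+Cr_l\delta_*\le C\mu\big(r_l^{1/2}+(\sigma/r_l)^{1/2}\big).$$
Hence $\sum_{j\le l}\ep_j\le C(\varepsilon+\mu^{1/2})$, which closes the induction.

At the last step $r_l\le\sigma/\theta$. (If $\sigma\ge1$, the last step is $l=0$.) By (i) and (ii), $h(P)\le Cr_l$, and $|v_{r_l}-\dot O_0|\le C$ on the vertical segment between the graphs at $P$. The first bound in \eqref{basic} completes the proof. \qed

The smallest admissible $\sigma$ is controlled by the following maximal function. Unlike the usual one, it is bounded on $L^1$.

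\begin{lemma}\label{max}
For $0\le F\in L^1(\R^n)$, let
$$\mathcal SF(P)=\sup_{R\in2^{\mathbb Z}}R\,\min\Big\{1,\ R^{-n-1}\int_{|P'-P|_\infty\le R}F(P')\,dP'\Big\}^2 .$$
Then $\int\mathcal SF\le C\int F$.
\end{lemma}

Proof: Consider the maximal dyadic cubes $Q$ on which the mean of $F$ exceeds the side $l(Q)$. They cover almost all of $\{F>0\}$, and the mean of $F$ on $Q$ is at most $Cl(Q)$. The function $\lambda=\sum_Ql(Q)1_Q$ satisfies $\int\lambda\le\int F$.

Fix $P$ and $R$. If the cube $\{|P'-P|_\infty\le R\}$ meets some $Q$ with $l(Q)\ge R$, the term in the supremum is at most $l(Q)1_{3Q}(P)$. Otherwise, by Jensen's inequality, it is at most
$$\frac CR\av_{|P'-P|_\infty\le2R}\lambda^21_{\lambda<R}.$$
Sum the first bound over $Q$ and the second over $R$, and integrate in $P$. The result is at most $C\int\lambda$. \qed

Proof of Theorem \ref{flat}: Let $A\ge2$ be a large constant, and fix $j_0$ with $2(A+1)2^{-j_0}\le\frac14$. For $j\ge j_0$ define
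$$\sigma_j=\tfrac14+2(A+1)2^{-j},\qquad \mathcal C_j=\{t<1:\ |x|+A(1-t)<\sigma_j\},\qquad m_j=\iint_{\mathcal C_j}h .$$
If $P\in\mathcal C_{i+1}$, then $\mathcal Q_{2^{-i}}(P)\subset\mathcal C_i$. We claim that $m_j\le\mu2^{-j(d+3)}$ for all $j\ge j_0$.

By \eqref{deltastar} we may choose $k$ so large that $\delta_*\le\mu$, that the claim holds for $j=j_0$, and that $\Theta_R\le\mu R$ for $R\ge2^{-j_0}$. Assume the claim up to the index $j$, and let $P\in\mathcal C_{j+1}$. Then $\Theta_R(P)\le\mu R$ for all $R\ge2^{-j}$. The smaller cylinders lie in $\mathcal C_j$. So Lemma \ref{flux} applies with $\sigma=\mathcal S(h1_{\mathcal C_j}/\mu)(P)$.

Test the equation for $h$ against $(\sigma_{j+1}-|x|-A(1-t))_+$. The term at $t=1$ vanishes by \eqref{deltastar}. With Lemma \ref{max} we obtain
$$Am_{j+1}\le\iint_{\mathcal C_{j+1}}|J-\dot O_0^xh|\le\frac C\mu\,m_j,$$
where $C$ does not depend on $A$. The choice $A\ge2^{d+3}C/\mu$ proves the claim. Thus $h$ vanishes on the cone $\{t<1:\ |x|+A(1-t)<\frac14\}$. This is impossible, since $h>0$ before time $T$. \qed

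\section{Bound for the trajectories: the pressure}

In this section we prove (B).

\begin{thm}\label{action}
Let $0<\gamma<1$ and $E(t)=\log(2+\|\grad f\|_{C^\gamma(D)}+\|\grad g\|_{C^\gamma(D)})$. If a particle $X(t)$ of the middle fluid stays over $\frac12D$ during $[t_1,t_2]$, then
\begin{equation}\label{act}
\int_{t_1}^{t_2}|\dot X|^2dt\le C+C\int_{t_1}^{t_2}E\,dt,\qquad C=C(\gamma,M,D,a).
\end{equation}
If $\int_0^T(T-t)^\beta E\,dt<\infty$ for some $0\le\beta<1$, there is no squirt in $D$ at time $T$.
\end{thm}

We begin with some notation that is also used in Section 5. Let $G$ be the fundamental solution of the Laplacian in $\R^n$. For $0<r\le1$ set
$$
\Gamma_r(X)=-\partial_zG(X)\big(\psi(|X|)-\psi(|X|/r)\big),\qquad p_r=\Gamma_r*\rho,$$
$$U_r=-\grad p_r,\qquad Q_r=\partial_tp_r-\tfrac12|U_r|^2 .
$$
Then $|p_r|\le C$, $|p_r-p_{\tilde r}|\le C(r+\tilde r)$ and $|U_r|\le C\log(e/r)$. By \eqref{ipm}, $\partial_tp_r=-\grad\Gamma_r*(\rho u)$.

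The velocity is a Calder\'on--Zygmund transform of $\rho+\frac12\sgn z$, a bounded function supported in $|z|\le M$. Also $\grad\Gamma_r*\sgn z$ is bounded uniformly in $r$. So the usual proof of the $L^\infty$ to $BMO$ bound gives
\begin{equation}\label{bmo}
\Big(\av_{B_{\lambda r}(X)}|u-U_r(X)|^4\Big)^{1/4}\le C_M\log(2\lambda),\qquad\lambda\ge1 .
\end{equation}
Finally, along any Lipschitz path $Z(t)$ we have the identity
\begin{equation}\label{identity}
\frac d{dt}p_r(Z(t),t)=-\frac12|\dot Z|^2+\frac12|\dot Z-U_r(Z,t)|^2+Q_r(Z,t).
\end{equation}
The product $\rho u$ suggests that $Q_r$ is of size $\log^2(1/r)$. The point is that it is only of size $\log(1/r)$.

\medskip
Proof of Theorem \ref{action}: Fix $t$ and $X=X(t)$. Let $r_j=2^{-j}$ and $\Gamma^j=\Gamma_{r_j}-\Gamma_{r_{j-1}}$. Then $Q_{r_N}(X)=\sum_{j=1}^NQ^j$, where
$$Q^j=-\int\grad\Gamma^j(X-Y)\cdot\Big(u(Y)-\frac{U_{r_j}(X)+U_{r_{j-1}}(X)}2\Big)\rho(Y)\,dY.$$
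The kernel $\grad\Gamma^j$ is even, has integral zero, is supported in $B_{4r_j}$ and is $O(r_j^{-n})$.

Let $\ep_j$ be the distance, in quadratic mean on $B_{8r_j}(X)$, from $\rho$ to the set of profiles $\rho_*=c+\tilde c\,\sgn(\nu\cdot(Y-X))$. Up to a constant, the velocity $u_*$ of such a profile is a constant vector times $\sgn(\nu\cdot(Y-X))$. The best profiles at the scales $r_i$ and $r_{i+1}$ differ by $O(\ep_i+\ep_{i+1})$. Take the best profile at scale $r_j$. The local Calder\'on--Zygmund estimate shows that $u-u_*$ is within
$$C\tilde\ep_j:=C2^{-j}+C\sum_{i=0}^j2^{i-j}\ep_i$$
of a constant, in quadratic mean on $B_{4r_j}(X)$. Therefore, by \eqref{bmo}, the factor that multiplies $\grad\Gamma^j$ in $Q^j$ equals $\rho_*(u_*+\text{const})$ up to an error $O(\tilde\ep_j)$ in mean. This main term is a constant plus an odd function, so it contributes nothing. Hence
$$|Q_{r_N}(X)|\le C+C\sum_j\ep_j.$$

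Always $\ep_j\le C$. Let $s=c\,e^{-E/\gamma}$ with $c$ small, and let $d_i$ be the distance from $X$ to the graph of $f_i$. For $r\le s$, this graph misses $B_r(X)$ if $r<d_i$. If $r\ge d_i$, the set $\{z<f_i\}$ differs from a half-space through $X$ on a fraction $O(d_i/r+(r/s)^\gamma)$ of the ball. The two sets $\{z<f_i\}$ are nested. So when both graphs meet the ball, the two half-spaces are also this close to each other. Summing geometric series, we get $\sum_j\ep_j\le C\log(1/s)\le CE$.

The velocity is harmonic near $X(t)$. By \eqref{bmo}, $|\dot X-U_{r_N}(X)|\le C$ on $[t_1,t_2]$ when $N$ is large. Integrating \eqref{identity} gives \eqref{act}.

Under the last hypothesis of the theorem, \eqref{act} shows that a particle travels a distance at most $C\tau^{(1-\beta)/2}$ during $[T-2\tau,T-\tau]$, as long as it stays over $\frac12D$. These distances are summable over dyadic $\tau$. So for $t$ close to $T$, the middle fluid that lies over $\frac14D$ at time $t$ never leaves $\frac12D$. Its volume is positive and is conserved. \qed

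\section{Bounded slopes in the plane}

From now on $d=1$. We prove (C).

\begin{thm}\label{lip}
There is an absolute constant $\kappa>0$ with the following property. If $|f_x|+|g_x|\le C(T-t)^{-\kappa}$ on $D\times[0,T)$ for some $C$, then there is no squirt in $D$ at time $T$.
\end{thm}

A \emph{characteristic} is a solution of $\dot x=(J/h)(x,t)$. The right side is locally Lipschitz in $x$ for $t<T$. By \eqref{mass}, the amount of middle fluid between two characteristics is constant. The theorem follows from a bound for their displacement.

\begin{prop}\label{char}
There is an absolute constant $N$ with the following property. Let $L\ge L_0(a,M,D)$, and let $I_0=[t_1,t_2]\subset[0,T)$ satisfy $|I_0|\le L^{-N}$. Suppose that $|f_x|+|g_x|\le L$ and $h\le h_*\le L^{-N}$ on $\frac12D\times I_0$. Then any characteristic that stays in $\frac14D$ during $I_0$ satisfies
$$|x(t_2)-x(t_1)|\le L^N(|I_0|+h_*)^{1/2}.$$
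\end{prop}

Proof of Theorem \ref{lip}: Take $\kappa=1/(8N)$ and suppose there is a squirt. On $[T-2\tau,T-\tau]$, for small $\tau$, we may use $L=\tau^{-2\kappa}$. By Lemma \ref{small} and the Lipschitz bound we may use $h_*=\tau$. So during this interval a characteristic moves by at most $C\tau^{1/4}$, as long as it stays in $\frac14D$. Hence two distinct characteristics that start in $\frac18D$ at a time close to $T$ never leave $\frac14D$. They enclose a fixed positive amount of middle fluid, which contradicts \eqref{squirt}. \qed

\subsection{The quadratic form}

We identify $\R^2$ with $\mathbb C$. Let $S=\partial\bar\partial^{-1}$ be the Beurling transform, whose kernel is $-1/(\pi Y^2)$. A compactly supported density $\varrho$ generates the velocity $-\frac i2(\overline{S\varrho}+\varrho)$.

Fix a point $Z$, take it as the origin, and let $\varrho$ be the restriction of $\rho$ to the annulus $\{2r<|Y|<1\}$. We claim that
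\begin{equation}\label{Qapprox}
Q_r(Z)=\mathcal Q+O(1+|U_r(Z)|),\qquad \mathcal Q:=\tfrac14\re S\big(\varrho\,\overline{S\varrho}+\varrho^2\big)(0)-\tfrac18|S\varrho(0)|^2 .
\end{equation}
Indeed, on the annulus $\grad\Gamma_r(Y)\cdot\xi=\re\frac{i\xi}{2\pi Y^2}$. So $\mathcal Q$ is what $Q_r(Z)$ becomes if we integrate only over the annulus and replace $\rho$ and $u$ by $\varrho$ and its velocity. There are three errors.
\begin{itemize}
\item The regions where the cutoffs act give $O(1+|U_r|)$, by \eqref{bmo}.
\item The velocity generated by $\rho1_{B_{2r}}$ has $L^2$ norm $O(r)$, so it gives $O(1)$.
\item The velocity generated outside $B_1$ is harmonic in $B_1$ and bounded in $L^2(B_1)$. Its value at $0$ gives $O(1+|U_r|)$, and the remainder gives $O(1)$.
\end{itemize}

Write $Y=e^{s+i\theta}$ and $\varrho=\sum_k\varrho_k(s)e^{ik\theta}$. For a real function $\varphi=\sum_k\varphi_ke^{ik\theta}$ on the circle, define
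$$q(\varphi)=\sum_{k\ne2}\frac k{k-2}|\varphi_k|^2-|\varphi_2|^2-\frac1{2\pi}\int_0^{2\pi}\varphi^2\cos2\theta\,d\theta .$$
Clearly $|q(\varphi)|\le C$ if $|\varphi|\le\frac12$. The next lemma splits $\mathcal Q$ into a part computed on circles and a part that measures the failure of homogeneity, much as in Weiss's monotonicity formula \cite{We}.

\begin{lemma}\label{weiss}
We have $2\mathcal Q=\int q(\varrho(s,\cdot))\,ds-\mathcal W$, where $\mathcal W\ge c\|\partial_s\varrho\|^2_{H^{-1}(\R\times\mathbb T)}$.
\end{lemma}

Proof: For $\Phi=e^s\phi(s)e^{i(k-1)\theta}$ we have
$$\bar\partial\Phi=\tfrac12(\phi'+(2-k)\phi)e^{ik\theta},\qquad\partial\Phi=\tfrac12(\phi'+k\phi)e^{i(k-2)\theta}.$$
Therefore $S\varrho=\sum_k\sigma_k(s)e^{i(k-2)\theta}$, where
$$\widehat{\sigma_k}(\xi)=\frac{i\xi+k}{i\xi+2-k}\,\widehat{\varrho_k}(\xi)\quad(k\ne2),\qquad \sigma_2(s)=\varrho_2(s)-2\int_s^\infty\varrho_2 .$$
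Here the hat denotes the unitary Fourier transform in $s$. For any function $\varphi$ supported in the annulus, $S\varphi(0)=-2\int\varphi_2\,ds$. In particular
$$S(\varrho\overline{S\varrho})(0)=-2\sum_k\int\varrho_k\overline{\sigma_k}\,ds,\qquad \re\int\varrho_2\overline{\sigma_2}\,ds=\int|\varrho_2|^2ds-\tfrac14|S\varrho(0)|^2.$$
The last term cancels the term $\frac18|S\varrho(0)|^2$ in \eqref{Qapprox}. For $k\ne2$,
$$-\re\frac{i\xi+k}{i\xi+2-k}=\frac k{k-2}-\frac{2(k-1)}{k-2}\,\frac{\xi^2}{(k-2)^2+\xi^2}.$$
This gives the identity, with
$$\mathcal W=\sum_{k\ne2}\frac{2(k-1)}{k-2}\int\frac{\xi^2|\widehat{\varrho_k}|^2}{(k-2)^2+\xi^2}\,d\xi.$$
All the terms are nonnegative. Since $\varrho$ is real, those with $k\le0$ already control the $H^{-1}$ norm. \qed

\begin{lemma}\label{circle}
There is an absolute constant $\delta_0>0$ with the following property. Let $|\varphi|\le\frac12$. Let $A_1$ and $A_2$ be arcs of length at most $\delta$ such that $A_1\cup(A_2+\pi)$ has diameter at most $\delta_0$. If $\varphi=\frac12$ on one of the two remaining arcs and $\varphi=-\frac12$ on the other, then $q(\varphi)\le C\delta^3$.
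\end{lemma}

Proof: By approximation we may assume that $\varphi$ has bounded variation. Let $\Phi$ be the periodic function equal to $-\frac12(\pi-\theta)\sin2\theta$ on $[0,2\pi]$. Its Fourier coefficients are $1/(k^2-4)$ for $k\ne\pm2$, and $-1/16$ for $k=\pm2$. Also $-\int\varphi^2\cos2\theta\le\int(\frac14-\varphi^2)$. Hence
$$4\pi^2q(\varphi)\le\iint\Phi(\theta-\theta')\,d\varphi(\theta)\,d\varphi(\theta')+2\pi\int\Big(\frac14-\varphi^2\Big)d\theta .$$
Let $\Psi(\theta)=\frac12\theta\sin2\theta$. For small $\theta$,
$$\Phi(\pi+\theta)=\Psi(\theta),\qquad\Phi(\theta)=\Psi(\theta)-\pi|\theta|+R(\theta),$$
where $|R^{(j)}(\theta)|\le C|\theta|^{3-j}$ for $j\le2$.

Write $d\varphi=\pm(\nu_1-\nu_2)$, where $\nu_i$ is a signed measure of total mass one on $A_i$. Then
$$\iint|\theta-\theta'|\,d\nu_i\,d\nu_i=2\int_{A_i}\Big(\frac14-\varphi^2\Big)d\theta.$$
So the contribution of $-\pi|\theta|$ cancels the term $2\pi\int(\frac14-\varphi^2)$. Each $\nu_i$ is a point mass plus the derivative of a bounded function supported in $A_i$. Therefore $R$ contributes $O(\delta^3)$.

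It remains to treat $\Psi$. Let $\tilde\varphi(\theta)=\varphi(\theta)+\varphi(\theta+\pi)$ on the convex hull of $A_1\cup(A_2+\pi)$, and let $\lambda\le\delta_0$ be the length of this hull. Since $\Psi''=2+O(\theta^2)$, the contribution of $\Psi$ is
$$-\iint\Psi''(\theta-\theta')\tilde\varphi(\theta)\tilde\varphi(\theta')\,d\theta\,d\theta'\le-2\Big(\int\tilde\varphi\Big)^2+C\lambda^4 .$$
Between the two arcs, $\tilde\varphi$ is constant and equal to $\pm1$. Thus $|\int\tilde\varphi|\ge\lambda-4\delta$. The contribution is therefore negative if $\lambda\ge8\delta$, and it is $O(\delta^4)$ otherwise. \qed

\subsection{Proof of Proposition \ref{char}}

We use two classical results.
\begin{itemize}
\item If $F$ is $L$-Lipschitz, the maximal Cauchy integral
$$\sup_{z\ne F(x)}\Big|\int\frac{\varphi(y)\,dy}{x-y+i(z-F(y))}\Big|$$
is bounded on $L^2(\R)$, with norm at most a fixed power of $2+L$. This is the theorem of Coifman, McIntosh and Meyer \cite{CMM}, combined with Cotlar's inequality.
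\item For $Z\in H^1(I_0)$, Dorronsoro's inequality \cite{Do} (see also \cite{Jo}) states that
\begin{equation}\label{dor}
\sum_{I\text{ dyadic},\ 3I\subset I_0}\frac1{|I|}\inf_{\ell\text{ affine}}\|Z-\ell\|^2_{L^\infty(3I)}\le C\int_{I_0}|\dot Z|^2dt .
\end{equation}
\end{itemize}

Let $\Lambda\in[16L,32L)$ be a power of $2$. We choose a small $\eta$, then a much smaller $\ep$, and then a large $K$. In this subsection $C$ denotes a quantity that is bounded by an absolute power of $L$ and does not depend on $\eta$, $\ep$ or $K$. Every condition imposed on these three parameters is polynomial, so $1/\eta$, $1/\ep$ and $K$ can also be taken to be absolute powers of $L$. Finally $N$ is chosen so large that all the balls used below have small radius and lie over $\frac12D$. Put $X(t)=(x(t),f(x(t),t))$.

\medskip
\emph{Step 1: short times.} Let $t_*\in I_0$, let $r$ be small, and suppose that $h(x(t_*),t_*)\le2r$. Put $U=U_r(X(t_*),t_*)$, and use the coordinates $(y,z)$ whose origin is $X(t_*)+(t-t_*)U$. For $t\in I_0$ with $|t-t_*|\le r/K$ we claim that
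\begin{gather}
|U_r(Y,t)-U|\le C\quad\text{for }|Y|\le2\Lambda r,\label{s0}\\
|f_i(y,t)-f_i(y,t_*)|\le CK^{-1/3}r\quad\text{for }|y|\le2\Lambda r,\label{s1}\\
\sup_{|y|\le4r}|J-U^xh|\le Cr,\qquad\int_{|y|\le4r}|J-U^xh|\,dy\le Cr\sup_{|y|\le4r}h .\label{s2}
\end{gather}

At the moving origin, the time derivative of $U_r$ is $-\int\grad^2\Gamma_r(-Y)(U-u)\rho\,dY$. By \eqref{bmo} it is at most $C(1+|U_r-U|)/r$. Together with $|\grad U_r|\le C/r$, this gives \eqref{s0}. Consequently the $L^4$ mean of $u-U$ on $B_{Cr}$ is at most $C$.

Suppose that $f_i(y,\cdot)$ changes by at least $\lambda r$, where $\lambda\le1$. Then some disc of radius $\lambda r/C$ in $B_{Cr}$ passes from one side of the graph to the other. Test the transport equation for $1_{\{z<f_i\}}$ with a bump function on that disc. This gives $\lambda^2r^2\le Cr^2/(\lambda K)$, and \eqref{s1} follows.

The quantity $J-U^xh$ is a difference of two values of the stream function of $u-U$. So Morrey's inequality gives the first bound in \eqref{s2}. For the second, split the integrals in \eqref{v} at $|y|=8r$. We apply \cite{CMM} to the inner part. The outer part oscillates by at most $C$ on the box $\{|y|\le4r,\ |z|\le Cr\}$. Hence $\sup_{|z|\le Cr}|u^x-c|$ has mean at most $C$ on $|y|\le4r$, for some constant $c$. Averaging over the box shows that $|c-U^x|\le C$. This proves \eqref{s2}.

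Suppose in addition that $h(x(t_*),t_*)\ge r$. By \eqref{s1}, $h\ge r/2$ for $|y|\le r/(8L)$. By \eqref{s2}, the characteristic has speed at most $C$ there. Using \eqref{s1} once more, and returning to the original coordinates, we get
\begin{equation}\label{thick}
|X(t)-X(t_*)-(t-t_*)U|\le r\qquad\text{for }|t-t_*|\le r/K .
\end{equation}

\medskip
\emph{Step 2: stopping times.} For a dyadic subinterval $I$ of $I_0$ put $r_I=K|I|$. If $r=\max_{I_0}h(x(t),t)\ge r_{I_0}$, then \eqref{thick} bounds the displacement by $Cr\log(1/r)\le Ch_*^{1/2}$, and we are done. So assume that $h(x(t),t)<r_{I_0}$ on $I_0$.

Call $I$ \emph{slow} if there is $t_*\in I$ such that
$$|X(t)-X(t_*)-(t-t_*)U_{r_I}(X(t_*),t_*)|\le\Lambda r_I\qquad\text{for all }t\in I.$$
Let $\mathcal P$ be the family of maximal slow intervals. Let $\mathcal F$ be the family of dyadic intervals that are not contained in a slow one. By \eqref{thick} and induction on the generation, $h(x(t),t)<r_I$ on each $I\in\mathcal F$, and $h(x(t),t)\le2r_P$ on each $P\in\mathcal P$. Since $h$ is bounded below on $I_0$, the family $\mathcal F$ is finite and $\mathcal P$ is a partition of $I_0$.

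Let $Z(t)$ be the piecewise affine interpolant of $X(t)$ on this partition, and set $\mathcal A=\int_{I_0}|\dot Z|^2dt$. By \eqref{s0}, on each $P\in\mathcal P$,
\begin{equation}\label{onP}
|Z-X|\le2\Lambda r_P,\qquad|\dot Z-U_{r_P}(Z,t)|\le CK .
\end{equation}
For $t\in P$, let $\mathcal Q(t)$ and $\mathcal W(t)$ be the quantities of Section 5.1 with center $Z(t)$ and $r=r_P$. We integrate \eqref{identity} over each $P$ and use \eqref{Qapprox} and \eqref{onP}. The jumps of $p_{r_P}$ at the nodes add up to at most $CK|I_0|$. Thus
\begin{equation}\label{Abound}
\frac14\mathcal A\le C+CK^2|I_0|+\int_{I_0}\mathcal Q(t)\,dt .
\end{equation}

Call $I\in\mathcal F$ \emph{good} if the following three conditions hold, and \emph{bad} otherwise.
\begin{itemize}
\item $3I\subset I_0$.
\item Every $P\in\mathcal P$ that meets $3I$ satisfies $2\Lambda r_P\le\ep r_I$.
\item On $3I$, the path $Z$ is within $\ep r_I$ of an affine function.
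\end{itemize}
The first condition fails for at most two intervals in each generation. A given $P$ violates the second for a bounded number of intervals in each generation, and these have length less than $2\Lambda|P|/\ep$. Failures of the third are counted by \eqref{dor}. Therefore
\begin{equation}\label{bad}
\mathcal B:=|I_0|+\sum_{I\text{ bad}}|I|\le\frac C\ep|I_0|+\frac C{\ep^2K^2}\mathcal A .
\end{equation}

\medskip
\emph{Step 3: on a good interval the interfaces are flat.} Let $I$ be good, $r=r_I$ and $t_*\in I$. Use the coordinates of Step 1. There is a vector $w$ such that $|X(t)-(t-t_*)w|\le4\ep r$ on $3I$. Since $I$ is not slow,
$$\tau_*:=(\Lambda-1)r/|w|\le|I|.$$
The point $X(t)$ lies on the graph of $f(t)$. Take $K$ so large that $CK^{-1/3}\le\ep$. By \eqref{s1}, the segment $\{\tau w:|\tau|\le\tau_*\}$ lies within vertical distance $C\ep r$ of the graph of $f(t_*)$. Hence its slope is at most $L+1$, and its horizontal projection contains $[-5r,5r]$.

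In particular, the characteristic reaches each $y$ with $3r\le|y|\le4r$ at some time with $|t-t_*|\le\tau_*$. The amount of middle fluid between the characteristic and $y$ vanishes at that time, and its time derivative has modulus $|J-U^xh|(y,t)$. Put
$$H_r(t)=\frac1r\sup_{|y-Z^x(t)|\le r}h(y,t).$$
Averaging in $y$ and using \eqref{s2}, we obtain
\begin{equation}\label{sweep}
\frac1{r^2}\int_{|y|\le3r}h(y,t_*)\,dy\le\frac CK\,\mathcal M\big(1_{3I}H_{2\Lambda r}\big)(t_*),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator in time.

On $3I$ we have $H_{2\Lambda r}\le C$, by the Lipschitz bound and the second condition in the definition of a good interval. So \eqref{sweep} and the Lipschitz bound give $H_r(t_*)\le CK^{-1/2}\le\ep$. We conclude that at time $t_*$ both graphs lie within $C\ep r$ of one line through $Z(t_*)$, of slope at most $L+1$, over the interval $|y-Z^x|\le r$.

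\medskip
\emph{Step 4: the oscillation of the slopes.} Let $G_r$ be the union of the good intervals with $r_I=r$. For $t\in G_r$ define $\Delta_i(y)=(f_i(Z^x+y,t)-Z^z)/y$ and
$$\omega_r(t)=\max_i\,\sup\big\{|\Delta_i(y)-\Delta_i(\tilde y)|:\ r/\Lambda\le|y|\le r,\ |y-\tilde y|\le\eta r\big\}.$$
We take $\eta\le1/(2\Lambda)$. Then $\omega_r\le C\eta$. We claim that
\begin{equation}\label{osc}
\sum_{r:\ t\in G_r}\omega_r(t)^3\le C\eta\,\mathcal W(t).
\end{equation}

Choose $i$, $y$ and $\tilde y$ that realize $\omega=\omega_r>0$. Consider the ray from $Z$ whose slope is the mean of $\Delta_i(y)$ and $\Delta_i(\tilde y)$, on the side of $y$. Its points over $y$ and $\tilde y$ lie on opposite sides of the graph of $f_i$, at distance at least $\omega r/C$ from it. In the variables $(s,\theta)$ we thus get two squares of side $\omega/C$. They have the same range of $\theta$ and are at distance at most $C\eta$. The values of $\rho$ on one square exceed those on the other by at least $\min(a,b)$.

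Let $\varphi_r$ be the product of a tent function in $\theta$ and a trapezoid function in $s$ that rises on one square and falls on the other. With a suitable sign,
$$\la\partial_s\varrho,\varphi_r\ra\ge\omega/C,\qquad\|\varphi_r\|^2_{H^1}\le C\eta/\omega .$$
The supports of these functions lie in the annulus that defines $\varrho$, and their overlap is at most $C$. Testing $\partial_s\varrho$ against $\sum_r\omega_r^2\varphi_r$ and using Lemma \ref{weiss}, we find
$$\sum_r\omega_r^3\le C\,\mathcal W^{1/2}\Big(\eta\sum_r\omega_r^3\Big)^{1/2}.$$
This is \eqref{osc}.

\medskip
\emph{Step 5: the thickness.} Put
$$\Sigma=\sum_r\int_{G_r}H_r^3\,dt,\qquad\Omega=\sum_r\int_{G_r}\omega_r^3\,dt.$$
Let $t\in I$, where $I$ is good and $r=r_I$. If the supremum that defines $H_r$ is attained within $r/2$ of $Z^x$, then $H_r=\frac12H_{r/2}$. Otherwise, either $H_r\le4\omega_r$, or $h\ge rH_r/8$ on an interval of length $2\eta r$ around the point where it is attained. In the last case we use \eqref{sweep}. Therefore
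$$H_r\le\max\Big\{\frac12H_{r/2},\ 4\omega_r,\ \frac C{\eta K}\mathcal M\big(1_{3I}H_{2\Lambda r}\big)\Big\}.$$

We cube this inequality, integrate over $G_r$, use the boundedness of $\mathcal M$ on $L^3$, and sum in $r$. The terms $H_{r/2}$ and $H_{2\Lambda r}$ that appear are at most $C$. They are evaluated at times that belong to an interval of $\mathcal F$ of the corresponding generation, except for at most $C$ values of $r$ with $2\Lambda r>r_{I_0}$. If that interval is good the term is counted in $\Sigma$, and if it is bad the term is counted in $\mathcal B$. Hence
$$\Sigma\le\frac18\Sigma+64\,\Omega+C\mathcal B+\frac C{(\eta K)^3}(\Sigma+\mathcal B).$$
Since $\Sigma$ is finite, for large $K$ we get
\begin{equation}\label{Sigma}
\Sigma\le C\Omega+C\mathcal B .
\end{equation}

\medskip
\emph{Step 6: conclusion.} Let $t\in G_r$, and consider a circle with center $Z(t)$ and radius in $[r/2,r]$. By Step 3, the graphs meet it only within $C\ep r$ of two antipodal points. Take $C\ep\le\min(\eta,\delta_0)$. On each side, the abscissas of the crossing points, measured from $Z^x$, then differ by at most $\eta r$ and have modulus at least $r/\Lambda$. So their slopes seen from $Z$ differ by at most $\omega_r+\Lambda H_r$. Lemma \ref{circle} gives
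$$q\le C(\omega_r^3+H_r^3)$$
on this circle.

The other radii in $(2r_P,1)$ belong either to $[r_I/2,r_I]$ for a bad interval $I\ni t$, or to $[r_{I_0},1)$. For these we use $|q|\le C$. By Lemma \ref{weiss}, \eqref{Sigma} and \eqref{osc},
\begin{align*}
2\int_{I_0}\mathcal Q\,dt&\le C(\Omega+\Sigma+\mathcal B)+C|I_0|\log\frac1{|I_0|}-\int_{I_0}\mathcal W\,dt\\
&\le C\mathcal B+C+(C\eta-1)\int_{I_0}\mathcal W\,dt .
\end{align*}
We fix $\eta$ so that $C\eta\le1$. Then \eqref{Abound} and \eqref{bad} give
$$\mathcal A\le C+C(K^2+\ep^{-1})|I_0|+\frac C{\ep^2K^2}\mathcal A .$$
Taking $K$ and then $N$ large, we obtain $\mathcal A\le C$. The paths $Z$ and $X$ agree at the ends of $I_0$, so
$$|x(t_2)-x(t_1)|\le(\mathcal A|I_0|)^{1/2}\le C|I_0|^{1/2}.$$
This proves Proposition \ref{char}. \qed

\end{document}
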